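\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bd}{\boldsymbol}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{General stochastic solutions to the reflection equation for $U_q(\widehat{sl_n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the reflection equation for the stochastic $R$-matrix of $U_q(\widehat{sl_n})$ in symmetric
tensor representations. First, we give an explicit formula for two-parameter non-triangular stochastic
$K$-matrices of any rank and spin, and prove the reflection equation for every pair of spins. The
triangular solutions of Kolyaskin and Mangazeev are two limits of one member of this family. Then we
classify all stochastic solutions with non-negative entries in the vector representation, including
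new ones. Each has a unique stochastic extension to higher spins, which is given by our formula.
\end{abstract}

\section{Introduction}

Integrable reservoirs for stochastic particle systems come from solutions of the reflection equation
\cite{Che,Skl} whose columns sum to one. With a single species of particles, such solutions are known
explicitly for all spins \cite{ML}, see also \cite{Fra}. Several species are described by the
stochastic $R$-matrix of $U_q(\widehat{sl_n})$ \cite{KMMO,BM}. It differs from the standard
$R$-matrix by a twist which changes the set of boundary solutions, so the classification of Regelskis
and Vlaar \cite{RV} does not apply to it.

In the vector representation, the stochastic boundaries were classified for $n=3$ in \cite{CMRV}, and
Cramp\'e, Finn, Ragoucy and Vanicat \cite{CFRV} found two-parameter families for all $n$. For higher
spins, Kolyaskin and Mangazeev \cite{KM} obtained one-parameter triangular solutions and verified the
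reflection equation when one of the two spaces is the vector representation. They left open an
algebraic proof for two arbitrary spins. They also predicted general solutions with one more
parameter, possibly assembled from the triangular ones. Related results of higher rank include
diagonal $K$-operators \cite{Tsu}, a fused boundary weight in \cite{He} and non-diagonal $K$-operators
in the rational case \cite{CFG}.

In this paper we settle both questions of \cite{KM}. Theorem \ref{T1} gives the $K$-matrices of
arbitrary spin for all boundaries of \cite{CFRV} and for three further families. Theorem \ref{T2}
shows that there are no other stochastic solutions, provided that the weights in the vector
representation are non-negative. Our main tool is an expression of the fused $K$-matrix through
Jucys--Murphy elements.

The plan is the following. Section \ref{S2} fixes the notation and treats fusion, and Section
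\ref{S3} derives a product formula for the fused $K$-matrix. In Section \ref{S4} we state the main
results and compare them with earlier work. They are proved in Sections \ref{S5} and \ref{S6}. Section
\ref{S7} deals with the left boundary, and the Conclusion lists what remains open. The Appendices
contain one matrix calculation and the summation formulas.

\section{Stochastic $R$-matrix and fusion}\label{S2}

Assume that $q\neq0$ is not a root of unity and put $p=q^2$. We write
\[
(c)_k=\prod_{i=0}^{k-1}(1-cp^i),\qquad [k]_p=\frac{1-p^k}{1-p},\qquad
\qb{l}{k}=\frac{(p)_l}{(p)_k(p)_{l-k}} .
\]
For vectors of non-negative integers let $|\bd k|=\sum_ik_i$, $Q(\bd k,\bd m)=\sum_{i<j}k_im_j$ and,
following \cite{KMMO},
\begin{equation}
\Phi(\bd m|\bd l;\lambda,\mu)=p^{Q(\bd l-\bd m,\bd m)}\Big(\frac\mu\lambda\Big)^{|\bd m|}
\frac{(\lambda)_{|\bd m|}(\mu/\lambda)_{|\bd l|-|\bd m|}}{(\mu)_{|\bd l|}}\prod_i\qb{l_i}{m_i}.
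\end{equation}
We realise the symmetric tensor representation $V_J$ as homogeneous polynomials of degree $J$ in
$z_1,\dots,z_n$. The monomial $z^{\bd l}$ is the state with $l_i$ particles of colour $i$, denoted by
$|l_1,\dots,l_{n-1}\rangle$ in \cite{KM}. The basis of $V=V_1$ is also written as $e_1,\dots,e_n$. A
matrix is \emph{stochastic} if its columns sum to one. Our spectral parameters $u,v$ are the $x^2,y^2$
of \cite{KM}.

On $V\otimes V$ define
\begin{equation}\label{T}
T(e_i\otimes e_j)=\begin{cases}p\,e_j\otimes e_i,& i\ge j,\\
e_j\otimes e_i+(p-1)\,e_i\otimes e_j,& i\le j,\end{cases}
\qquad \check R(u)=1+\frac{1-u}{1-pu}\,(T-p).
\end{equation}
Let $T_i$ and $\check R_i$ act in the factors $i,i+1$ of $V^{\otimes N}$. The $T_i$ satisfy the braid
relations and $(T_i-p)(T_i+1)=0$. The matrix $\check R$ is stochastic, solves the Yang--Baxter
equation and obeys $\check R(u)\check R(1/u)=1$. If $\phi$ is a non-decreasing map of colours, then
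$\phi\otimes\phi$ intertwines the matrices $T$.

Let $W_J\subset V^{\otimes J}$ be the subspace on which all $T_i$ equal $p$. It has the basis
$\xi_{\bd l}=\sum_wp^{c(w)}e_{w_1}\otimes\dots\otimes e_{w_J}$, where $w$ runs over the words with
$l_i$ letters $i$, and $c(w)$ counts the pairs $i<j$ with $w_i<w_j$. Define $\pi:V^{\otimes J}\to V_J$
by $\pi(e_{w_1}\otimes\dots\otimes e_{w_J})=z_{w_1}\cdots z_{w_J}$. Its kernel is
$\sum_i\operatorname{Im}(T_i-p)$, and for $0\le d\le J$
\begin{equation}\label{xi}
\pi\xi_{\bd l}=\frac{(p)_J}{\prod_i(p)_{l_i}}\,z^{\bd l},\qquad
\xi_{\bd l}=\sum_{\bd k+\bd m=\bd l,\ |\bd k|=d}p^{Q(\bd k,\bd m)}\,\xi_{\bd k}\otimes\xi_{\bd m}.
\end{equation}
We identify $W_J$ with $V_J$ by $\pi$. An operator commuting with all $T_i$ preserves $W_J$ and
$\ker\pi$, so its action on a polynomial can be computed on any preimage under $\pi$.

Attach labels $\zeta_1,\dots,\zeta_N$ to the factors of $V^{\otimes N}$ and let
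$\check R_i(\zeta_i/\zeta_{i+1})$ interchange $\zeta_i$ and $\zeta_{i+1}$. A \emph{string} of length
$J$ with centre $u$ is the sequence $q^{1-J}u,q^{3-J}u,\dots,q^{J-1}u$. Moving a string of length $I$
with centre $u$ through a string of length $J$ with centre $1$ defines
$\check S_{I,J}(u):V_I\otimes V_J\to V_J\otimes V_I$. We take three facts from the literature.
\begin{itemize}
\item $\check S_{I,J}=PS_{I,J}$, where $P$ is the permutation and $S_{I,J}$ is the stochastic
$R$-matrix of \cite{KMMO,BM,KM}. See \cite{BGW} for the derivation of its matrix elements by fusion.
\item $\check S_{J,J}(1)=1$ \cite[Section 3]{KM}.
\item The partial transpose $S_{J,J}^{t_1}(u)$ is invertible for generic $u$, by crossing unitarity
\cite[Section 3]{KM}.
\end{itemize}
With every $K$-matrix acting in the first factor, the reflection equation of \cite{KM} reads
\begin{equation}\label{RE}
\check S_{I,J}(u/v)\,K_I(u)\,\check S_{J,I}(uv)\,K_J(v)=
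K_J(v)\,\check S_{I,J}(uv)\,K_I(u)\,\check S_{J,I}(u/v).
\end{equation}
All solutions are assumed to be meromorphic in $u\ne0$.

Given a solution $K_1$ for $I=J=1$, put
\begin{equation}\label{ab}
\alpha=q^{1-J}u,\qquad \beta=q^{1-J}/u,
\end{equation}
and define operators on $V^{\otimes J}$ by $\mathbb K_0=1$ and
\begin{equation}\label{fus}
\mathbb K_J(u)=K_1(\alpha)\,\check R_1(p\alpha^2)\check R_2(p^2\alpha^2)\cdots
\check R_{J-1}(p^{J-1}\alpha^2)\,\mathbb K_{J-1}(qu).
\end{equation}
Part (i) of the next lemma is the standard boundary fusion \cite{MN,Isa,BR}.

\begin{lemma}\label{L1}
(i) $\mathbb K_J(u)$ preserves $W_J$. The restrictions $K_J(u)$ satisfy \eqref{RE} for all $I,J$, and
they are stochastic if $K_1$ is.

(ii) Let $K_1$ be invertible for generic $u$. Any matrix $K'(v)$ which satisfies \eqref{RE} with $I=1$
in place of $K_J(v)$ is a scalar multiple of $K_J(v)$.
\end{lemma}

\begin{proof}
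Let $K_1(1/\zeta_1)$ invert the first label. The Yang--Baxter and reflection equations are then the
braid relations of the group of signed permutations. Hence the product of operators along a reduced
word depends only on the group element and the initial labels. The operator $\mathbb K_J(u)$
corresponds to $(\zeta_1,\dots,\zeta_J)\mapsto(\zeta_J^{-1},\dots,\zeta_1^{-1})$, applied to the
string with centre $1/u$. Therefore $\mathbb K_J\check R_i(p)=\check R_{J-i}(p)\mathbb K'$, where
$\mathbb K'$ is the same product with $\zeta_i,\zeta_{i+1}$ interchanged. Since $\check R_i(p)$
projects onto $\ker(T_i-p)$, the space $W_J$ is preserved. Both sides of \eqref{RE} are restrictions
of reduced words, of length $\binom{I+1}2+\binom{J+1}2+2IJ$, for the element which inverts and
reverses each of the two strings. All factors in \eqref{fus} are stochastic if $K_1$ is. This proves (i).

For (ii), adjoin to $I$ factors $V$ one factor $V_J$, which is moved by $\check S_{1,J}$,
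$\check S_{J,1}$ and reflected by $K'$. The braid relations still hold, because by unitarity the
reflection equation for $(J,1)$ is equivalent to that for $(1,J)$. So $K'$ satisfies \eqref{RE} for
every $I$. Take $I=J$ and $u=v$, and put $C=K'K_J^{-1}$, $C'=K_J^{-1}K'$, $S=S_{J,J}(v^2)$. We get
$S(C\otimes1)=(1\otimes C')S$, that is, $(C^t\otimes1)S^{t_1}=(1\otimes C')S^{t_1}$. Thus
$C^t\otimes1=1\otimes C'$, and $C$ is a scalar.
\end{proof}

\section{A product formula}\label{S3}

Let $X\in\operatorname{End}V$ satisfy the constant reflection equation
\begin{equation}\label{cRE}
TX_1TX_1=X_1TX_1T,\qquad X_1=X\otimes1 ,
\end{equation}
and let $X_{i+1}=p^{-1}T_iX_iT_i$ be the Jucys--Murphy elements. As in the affine Hecke algebra, they
commute with each other, and $T_i$ commutes with $X_i+X_{i+1}$, with $X_iX_{i+1}$ and with $X_j$ for
$j\ne i,i+1$. Invertibility of $X$ is not needed for this. In particular, all $T_i$ commute with
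\begin{equation}
G(\gamma)=\prod_{i=1}^J(1-\gamma X_i),
\end{equation}
so $G(\gamma)$ acts on polynomials of each degree $J$.

\begin{lemma}\label{L2}
The matrix $K_1(u)=(1-uX)(1-X/u)^{-1}$ solves \eqref{RE} for $I=J=1$, and its fusion is
\begin{equation}\label{prod}
K_J(u)=G(\alpha)\,G(\beta)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The first statement is the Baxterisation of Isaev and Ogievetsky \cite{IO}, see also \cite{CFRV}. Here
is a short check. Put $\rho(w)=(1-w)T+1-p$, so that $\rho(0)=pT^{-1}$. The reflection equation says that
\[
\Lambda(v)=(1-X_1/v)\,\rho(u/v)\,K_1(u)\,\rho(uv)\,(1-vX_1)
\]
is invariant under $v\to1/v$. Its coefficients of $v^{2}$ and $v^{-2}$ agree, because $K_1(u)$
commutes with $TX_1T$. So $\Lambda(v)-\Lambda(1/v)$ is $v-1/v$ times an operator independent of $v$.
It vanishes at $v=u$, hence identically.

If $T_k\xi=p\xi$, then $T_kX_k\xi=X_{k+1}\xi$. It follows that
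\[
(T_k-p)(1-p\alpha X_k)(1-\gamma X_{k+1})\xi=(\gamma-p\alpha)(X_{k+1}-pX_k)\xi ,
\]
and \eqref{T} gives
\begin{equation}\label{loc}
\check R_k(\alpha/\gamma)\,(1-p\alpha X_k)(1-\gamma X_{k+1})\,\xi=(1-p\gamma X_k)(1-\alpha X_{k+1})\,\xi .
\end{equation}
Now let $\xi\in W_J$. By induction on $J$,
\[
\mathbb K_{J-1}(qu)\,\xi=G(\beta)^{-1}(1-\beta X_J)\prod_{i<J}(1-p\alpha X_i)\,\xi .
\]
Apply the $R$-matrices in \eqref{fus}, using \eqref{loc} with $\gamma=p^{J-1-k}\beta=p^{-k}/\alpha$
for $k=J-1,\dots,1$. The result is $G(\beta)^{-1}(1-X_1/\alpha)\prod_{i>1}(1-\alpha X_i)\,\xi$.
Finally, $K_1(\alpha)$ turns $1-X_1/\alpha$ into $1-\alpha X_1$.
\end{proof}

\section{Stochastic right boundaries}\label{S4}

A boundary is specified by two parameters $a,b$, a division of the colours into three consecutive
intervals $L<M<H$, and two maps $s,f:\{1,\dots,n\}\to M$. The intervals $L$ and $H$ may be empty. We
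allow four types.
\begin{itemize}
\item[A.] $a,b\in\mathbb C$. Choose $r$ with $2\le 2r\le|M|$ and form the pairs $s_c=\min M+c-1$,
$f_c=\max M-c+1$ for $c=1,\dots,r$. For $i\in\{s_c,f_c\}$ put $(s(i),f(i))=(s_c,f_c)$. For the
colours $s_r<i<f_r$ put either $(s(i),f(i))=(s_r,f_r)$ for all of them, or $s(i)=f(i)=i$ for all of them.
\item[B.] $a\in\mathbb C$, $b=0$. The map $f$ is the identity on $M$. Outside $M$ it is non-increasing
when $i$ runs upwards first through $H$ and then through $L$.
\item[C$_+$.] $a=\infty$, $b\in\mathbb C$. The interval $M$ is cut into non-empty intervals $M'<M''$.
The map $f$ is the identity on $M''$, $f:M'\to M''$ is non-increasing, and $f(\min M)=\max M$.
\item[C$_-$.] $a=0$, $b\in\mathbb C$. With $M'<M''$ as before, $s$ is the identity on $M'$,
$s:M''\to M'$ is non-increasing, and $s(\max M)=\min M$.
\end{itemize}
In types A and C$_\pm$ we put $(s(i),f(i))=(\min M,\max M)$ for $i\in L\cup H$. The value $a=\infty$
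is understood as a limit. The values of $s$ and $f$ which we have not specified drop out of all formulas.

In the vector representation we set
\begin{equation}\label{K1}
K_1(u)e_i=e_i+\frac{1-u^2}{(1-au)(u-b)}\times
\begin{cases}
a(e_{f(i)}-e_i)-abu^{-1}(e_{s(i)}-e_i),& i\in L,\\
a(e_{f(i)}-e_i)-b(e_{s(i)}-e_i),& i\in M,\\
u(e_{f(i)}-e_i)-b(e_{s(i)}-e_i),& i\in H.
\end{cases}
\end{equation}
For $\bd k\in\mathbb Z_{\ge0}^n$ write $k_L,k_M,k_H$ for the sums of its components over the three
intervals. List the colours with multiplicities $k_i$, those of $M$ as $i_1,\dots,i_{k_M}$ and those
of $L\cup H$ as $o_1,\dots,o_{k_L+k_H}$. In type A we order the first list so that $f(i_t)-s(i_t)$ is
non-decreasing. No other choice of order matters. Define
\begin{equation}\label{F}
F_{\bd k}=\frac{a^{k_L}}{\beta^{k_H}}\,p^{k_Lk_M+\binom{k_L}2-\binom{k_H}2}
\prod_{t=1}^{k_M}\big(ap^{t-1}z_{f(i_t)}-bz_{s(i_t)}\big)
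\prod_{t=1}^{k_L+k_H}\big(z_{f(o_t)}-b\beta p^{t-1}z_{s(o_t)}\big).
\end{equation}

\begin{theorem}\label{T1}
Take any $n\geq2$ and any boundary of type {\rm A}, {\rm B} or {\rm C}$_\pm$. With $\alpha,\beta$ from
\eqref{ab}, the operators
\begin{equation}\label{main}
K_J(u)z^{\bd l}=\sum_{\bd k+\bd m=\bd l}p^{Q(\bd k,\bd m)}\prod_{i=1}^n\qb{l_i}{k_i}\,
(-\alpha)^{|\bd k|}\Big(\frac{u^2}{p^{|\bd k|}}\Big)^{m_H}
\frac{(\beta/\alpha)_{|\bd k|}\,(a\beta p^{|\bd k|})_{|\bd m|}\,(b\alpha)_{m_M}}
{(a\alpha)_J\,(b\beta)_{|\bd k|+m_M}}\;z^{\bd m}F_{\bd k}
\end{equation}
on $V_J$ are stochastic and satisfy the reflection equation \eqref{RE} for all $I,J\ge1$.
\end{theorem}

\begin{theorem}\label{T2}
Let $K_J(u)$, $J\ge1$, be stochastic matrices which satisfy \eqref{RE} for $I=1$ and all $J$. Suppose
that the entries of $K_1(u)$ are non-negative on some open interval of positive $u$. Then there is a
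boundary of type {\rm A}, {\rm B} or {\rm C}$_\pm$, with $0\le a\le\infty$ and $b\le0$, such that
every $K_J$ is given by \eqref{main}.
\end{theorem}

For $J=1$ formula \eqref{main} reduces to \eqref{K1}. In general, the boundary removes the particles
$\bd k$ and puts back the same number of particles with the generating function $F_{\bd k}$. If
$0\le a\le\infty$, $a\ne1$ and $b\le0$, then \eqref{K1} is non-negative on a one-sided neighbourhood
of $u=1$. If $0<q<1$, $b\le0\le a<1$ and $aq^{1-J}<u\le q^{J-1}$, then every term of \eqref{main} has
non-negative coefficients.

Let us compare these results with the known ones. For type A with $L=H=\emptyset$, the coefficient of
$z^{\bd j}$ in \eqref{main} is
\begin{equation}\label{fact}
K_J(u)_{\bd j}^{\bd l}=\sum_{\bd m}\Psi(\bd j-\bd m|\bd l-\bd m)\,\Phi(\bd m|\bd l;b\alpha,b\beta),
\end{equation}
where $\Psi(\bd i|\bd k)$ is the coefficient of $z^{\bd i}$ in
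$u^{2J}(-\beta)^{|\bd k|}(a\beta p^{|\bd k|})_{J-|\bd k|}F_{\bd k}/(a\alpha)_J$. By \eqref{qbin} it is
a single product. With $b=1/(q\nu)$, the factor $\Phi$ is exactly the upper-triangular $K$-matrix of
\cite{KM} for $U_q(\widehat{sl_{n+1}})$. So the triangular solutions are building blocks, as was
suggested there. For example, let $r=1$ and $(s(i),f(i))=(1,n)$ for all $i$. Then $\Psi$ vanishes
unless $i_2=\dots=i_{n-1}=0$ and $i_1+i_n=|\bd k|$, and in that case
\begin{equation}
\Psi(\bd i|\bd k)=u^{2J}\,\frac{(a\beta p^{|\bd k|})_{J-|\bd k|}}{(a\alpha)_J}\,
\qb{|\bd k|}{i_n}\,p^{\binom{i_n}2}(-a\beta)^{i_n}(b\beta)^{i_1}.
\end{equation}
At $a=\infty$ and at $a=0$, \eqref{fact} becomes a $q$-Vandermonde sum over $m_n$ and $m_1$
respectively, with the values
\[
\Phi(j_1,\dots,j_{n-1}|l_1,\dots,l_{n-1};b\alpha,b\beta),\qquad
\frac{(b\alpha)^{J-l_1}}{(b\beta)^{J-j_1}}\,\Phi(j_2,\dots,j_n|l_2,\dots,l_n;b\alpha,b\beta).
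\]
These are the upper- and lower-triangular solutions of \cite{KM}. For $n=2$ we get another expression
for the stochastic solution of \cite{ML}.

For $J=1$, type A is the family of \cite{CFRV}. Their $q$ and $x$ are our $1/p$ and $1/u$, and their
four rates $\alpha,\gamma,\tilde\alpha,\tilde\gamma$ are proportional to $a,-ab,1,-b$. That family is
not exhaustive. For instance, type B contains
\begin{equation}
K_1(u)=\begin{pmatrix}\frac{u-a}{u(1-au)}&0&0&0\\[2pt] \frac{a(1-u^2)}{u(1-au)}&1&0&0\\
0&0&1&\frac{1-u^2}{1-au}\\[2pt] 0&0&0&\frac{u(u-a)}{1-au}\end{pmatrix}.
\end{equation}
For $a\ne0$ this matrix is not even a limit of type A. Indeed, in type A with $n=4$ the product of
entries $K_{21}K_{34}$ can be non-zero only for $M=\{2,3\}$, and then it equals $K_{32}K_{23}$.

\section{Calculation of the matrix elements}\label{S5}

Here we prove Theorem \ref{T1}. By Lemma \ref{L1} it suffices to show the following.
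\begin{itemize}
\item[$(*)$] The matrix \eqref{K1} solves \eqref{RE} for $I=J=1$, it satisfies $K_1(u)K_1(1/u)=1$,
and its fusion is \eqref{main}.
\end{itemize}
These are rational identities in $a,b$, so we may prove them for generic parameters and then specialise.

We start with type A and $H=\emptyset$. Put $y_i=ae_{f(i)}-be_{s(i)}$ and
\begin{equation}\label{X}
Xe_i=be_i+y_i\quad(i\in M),\qquad Xe_i=Xe_{s_1}=ae_n\quad(i\in L).
\end{equation}
Equation \eqref{cRE} for this matrix is checked in Appendix \ref{AppA}. On the colours of $M$ we have
$(X-a)(X-b)=0$, and
\begin{equation}\label{res}
(1-\gamma X)(e_n-b\gamma e_{s_1})=(1-a\gamma)(1-b\gamma)\,e_n .
\end{equation}
These two relations show that \eqref{K1} equals $\frac{1-a/u}{1-au}(1-uX)(1-X/u)^{-1}$. Hence Lemma
\ref{L2} applies, and the fused matrix is
\begin{equation}\label{KG}
K_J(u)=\frac{(a\beta)_J}{(a\alpha)_J}\,\mathcal K(\alpha,\beta),\qquad
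\mathcal K(\alpha,\beta)=G(\alpha)G(\beta)^{-1}.
\end{equation}
In the next two subsections we compute $\mathcal K(\alpha,\beta)$ for independent $\alpha$ and $\beta$.

\subsection{The case $L=H=\emptyset$}

Let $E$ be the projector onto $W_J$ along $\ker\pi$, so that $ET_i=pE$. Define operators on $W_J$ by
\[
P_d=E\,(X_1-b)\cdots(X_d-b)\quad(0\le d\le J),\qquad P_{J+1}=0 .
\]
First we show that
\begin{equation}\label{exp}
\mathcal K(\alpha,\beta)=\sum_{d=0}^J\qb{J}{d}(-\alpha)^d\,
\frac{(\beta/\alpha)_d\,(b\alpha)_{J-d}}{(a\beta)_d\,(b\beta)_J}\,P_d .
\end{equation}
Let $\xi\in W_J$ and $\eta=(X_1-b)\cdots(X_d-b)\xi$. Then $T_i\eta=p\eta$ for $i\ne d$. Together with
$(X_1-a)(X_1-b)=0$, this gives $X_i\eta=ap^{i-1}\eta$ for $i\le d$. For $d<i_1<\dots<i_k$ we can lower
the indices one at a time by $X_i=p^{-1}T_{i-1}X_{i-1}T_{i-1}$, and obtain
\[
EX_{i_1}\cdots X_{i_k}\eta=p^{\sum_t(i_t-d-t)}\,EX_{d+1}\cdots X_{d+k}\,\eta .
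\]
So, for a polynomial $\varphi(X_{d+1},\dots,X_J)$ of degree at most one in each variable, $E\varphi\eta$
depends only on $\varphi(\zeta,p\zeta,\dots)$. If we expand
$\varphi(\zeta,p\zeta,\dots)=\sum_k\varphi_k\prod_{i=0}^{k-1}(p^i\zeta-b)$, then
$E\varphi\eta=\sum_k\varphi_kP_{d+k}\xi$, with $\varphi_0=\varphi(b,pb,\dots)$. The operators
$\Sigma=X_1+\dots+X_J$ and $G(\gamma)$ commute with $E$, and we find
\begin{gather}
\Sigma P_d=\theta_dP_d+[J-d]_pP_{d+1},\qquad \theta_d=a[d]_p+b[J-d]_p,\label{Sig}\\
G(\gamma)P_d\in(a\gamma)_d(b\gamma)_{J-d}\,P_d+\operatorname{span}(P_{d+1},\dots,P_J).\label{GP}
\end{gather}
By \eqref{Sig}, $P_d=\prod_{i<d}(\Sigma-\theta_i)/[J-i]_p$ and $\prod_{i=0}^J(\Sigma-\theta_i)=0$ on
$W_J$. The $\theta_i$ are generically distinct, so $\Sigma$ is diagonalisable. On the eigenspace
$\Sigma=\theta_k$ we have
\[
P_d=(-b)^d\,\frac{(p^{-k})_d\,(p^{k-J}a/b)_d}{(p^{-J})_d},\qquad G(\gamma)=(a\gamma)_k(b\gamma)_{J-k}.
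\]
The second formula follows from \eqref{GP} with $d=k$, because there $P_k\ne0$ and $P_d=0$ for $d>k$.
On this eigenspace \eqref{exp} becomes
\[
\frac{(a\alpha)_k(b\alpha)_{J-k}}{(a\beta)_k(b\beta)_{J-k}}=\frac{(b\alpha)_J}{(b\beta)_J}
\sum_{d=0}^k\frac{(p^{-k})_d\,(p^{k-J}a/b)_d\,(\beta/\alpha)_d}{(p)_d\,(a\beta)_d\,(p^{1-J}/(b\alpha))_d}\,p^d ,
\]
which is the summation \eqref{Saal}. This proves \eqref{exp}.

Next we claim that, for $\xi\in W_d$ with $\pi\xi=z^{\bd k}$,
\begin{equation}\label{refill}
\pi\eta=F_{\bd k},\qquad \eta=(X_1-b)\cdots(X_d-b)\,\xi .
\end{equation}
Say that two colours are in the same \emph{class} if they have the same $(s(i),f(i))$. The operators
$X_1$ and $T_i$ conserve the number of particles in each class. Since $\eta\in W_d$, we can write
$\eta=\sum_{\bd j}\eta_{\bd j}\xi_{\bd j}$, where $\bd j$ has the same class numbers as $\bd k$. The
first tensor factor of $\eta$ lies in the image of $X-b$, which is spanned by the $y_i$. Split off
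this factor by \eqref{xi}. We see that $\eta_{\bd j}=0$ if $\bd j$ contains a colour which is not a
value of $s$ or $f$, and that for every pair $(s,f)=(s_c,f_c)$
\[
\eta_{\bd h+\bd e_f}=-\frac ab\,p^{h_{s+1}+\dots+h_f}\,\eta_{\bd h+\bd e_s},
\]
where $\bd e_i$ are the unit vectors. These conditions determine $\eta$ up to a factor. Its non-zero
coefficients are
\[
\eta_{\bd j}=\text{const}\cdot\prod_{c=1}^r(-a/b)^{j_{f_c}}\,p^{\binom{j_{f_c}}2+N_cj_{f_c}},
\]
where $N_c$ is the number of particles in the classes lying strictly between $s_c$ and $f_c$. By
\eqref{xi} and \eqref{qbin}, $\pi\eta$ is proportional to $F_{\bd k}$. The columns of $X_i$ sum to
$ap^{i-1}$, so both polynomials take the value $\prod_{i=1}^d(ap^{i-1}-b)\ne0$ at $z_1=\dots=z_n=1$.
This proves \eqref{refill}.

From \eqref{xi} and \eqref{refill} we get
\begin{equation}\label{Pd}
\qb{J}{d}P_d\,z^{\bd l}=\sum_{\bd k+\bd m=\bd l,\ |\bd k|=d}p^{Q(\bd k,\bd m)}
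\prod_i\qb{l_i}{k_i}\,z^{\bd m}F_{\bd k}.
\end{equation}
Together with \eqref{exp} and \eqref{KG}, this is \eqref{main}.

\subsection{Adding the colours of $L$}

Let $o\in L$, and let $h$ be a homogeneous polynomial of degree $N$ in $z_o,\dots,z_n$. The operators
$G(\gamma)$ preserve the space of such polynomials. We need two identities:
\begin{align}
G(\gamma)(z_oh)&=(z_o-a\gamma p^Nz_n)\,G(\gamma)h,\label{I1}\\
G(\gamma)\big((z_n-b\gamma z_{s_1})h\big)&=(1-a\gamma)(1-b\gamma)\,z_n\,G(p\gamma)h .\label{I2}
\end{align}
For any $\eta\in V^{\otimes N}$ with colours $\ge o$, the first line of \eqref{T} gives
$T_1\cdots T_N(\eta\otimes e_o)=p^Ne_o\otimes\eta$ and $T_N\cdots T_1(e_n\otimes\eta)=p^N\eta\otimes e_n$.
Hence $X_{N+1}(\eta\otimes e_o)=ap^N\eta\otimes e_n$, which proves \eqref{I1}.

For \eqref{I2}, let $\pi\eta=h$ and let $\eta^{(k)}$ be $\eta$ with $e_n$ inserted in position $k$.
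Then $T_k\eta^{(k)}=p\eta^{(k+1)}$ and $X_{k+1}\eta^{(k)}=T_kX_k\eta^{(k+1)}$. Since $\pi T_k=p\pi$,
the polynomial
\[
\pi\prod_{i<k}(1-p\gamma X_i)\prod_{i>k}(1-\gamma X_i)\,\eta^{(k)}
\]
does not depend on $k$. For $k=N+1$ it is $z_nG(p\gamma)h$. For $k=1$, by \eqref{res}, it is the left
side of \eqref{I2} divided by $(1-a\gamma)(1-b\gamma)$.

These identities imply the recurrence
\begin{equation}\label{rec}
\mathcal K(\alpha,\beta)(z_oh)=z_o\,\mathcal K(\alpha,\beta)h+
p^N\,\frac{a(\beta-\alpha)(z_n-b\beta z_{s_1})}{(1-a\beta)(1-b\beta)}\,\mathcal K(\alpha,p\beta)h ,
\end{equation}
because $G(\beta)$ maps both sides to $(z_o-a\alpha p^Nz_n)G(\alpha)h$. Use \eqref{rec} to remove from
$z^{\bd l}$ all variables of $L$, in increasing order of colour. Collect the terms in which the second
summand is chosen $k_i$ times for the colour $i$, and put $m_i=l_i-k_i$. The powers $p^N$ in these
terms sum to
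\[
p^{k_Ll_M+\binom{k_L}2+\sum_{i<j,\ i,j\in L}k_im_j}\prod_{i\in L}\qb{l_i}{k_i},
\]
and the remaining common factor is
\[
\frac{(-a\alpha)^{k_L}(\beta/\alpha)_{k_L}}{(a\beta)_{k_L}(b\beta)_{k_L}}\,\prod_{i\in L}z_i^{m_i}\,
\prod_{t=1}^{k_L}(z_n-b\beta p^{t-1}z_{s_1})\cdot\mathcal K(\alpha,p^{k_L}\beta)\prod_{i\in M}z_i^{l_i}.
\]
Insert \eqref{exp} and \eqref{Pd}, and use $l_M=k_M+m_M$ and $(c)_i(cp^i)_j=(c)_{i+j}$. The result is
\eqref{main}. Thus $(*)$ holds for type A with $H=\emptyset$.

\subsection{Adding the colours of $H$}\label{Srot}

We use the cyclic symmetry of \cite[Section 5]{KM}, in a form adapted to fusion. Suppose that $(*)$
holds for a boundary of type A or B with no colours above $M$ and with $a\neq0$. Choose an initial
segment $H$ of the lowest interval and change the order of colours by moving $H$ to the top. Primes
refer to the new order. Let $D(c)$ multiply $e_i$ by $c$ for $i\in H$ and fix the other $e_i$, and put
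$\Gamma(\zeta_1,\dots,\zeta_N)=\bigotimes_iD(ap^{i-1}\zeta_i)$. Comparing matrix elements in
\eqref{T}, we find
\[
\check R'_i(\zeta_i/\zeta_{i+1})\,\Gamma(\dots,\zeta_i,\zeta_{i+1},\dots)=
\Gamma(\dots,\zeta_{i+1},\zeta_i,\dots)\,\check R_i(\zeta_i/\zeta_{i+1}).
\]
Therefore $K_1'(u)=D(au)K_1(u)D(a/u)^{-1}$ solves the reflection equation for the new order, and
$K_1'(u)K_1'(1/u)=1$. For $i\in H$ this transformation turns the first line of \eqref{K1} into the
third, and it leaves the other columns unchanged.

Consider a word $w$ of length $J$ with $N$ letters from $H$, which has $d$ pairs of positions where a
letter outside $H$ precedes a letter from $H$. The operator $\Gamma(\zeta,p\zeta,\dots)$ multiplies it
by $(a\zeta)^Np^{N(N-1)+2d}$, while $c'(w)-c(w)=2d-N(J-N)$. So
$\Gamma(\zeta,p\zeta,\dots)\xi_{\bd l}=(ap^{J-1}\zeta)^{l_H}\xi'_{\bd l}$. The incoming string has
$\zeta=\beta$, the outgoing one has $\zeta=\alpha$, and $p^{J-1}\alpha\beta=1$. Hence $K_J'$ is
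obtained by multiplying each term of the old sum \eqref{main} by
$(a/\beta)^{m_H}(\alpha/a)^{l_H}=u^{2m_H}(\alpha/a)^{k_H}$. Now let $L$ denote what is left of the
lowest interval. We have
\begin{gather*}
Q(\bd k,\bd m)=Q'(\bd k,\bd m)+k_H|\bd m|-|\bd k|m_H,\\
\alpha^{k_H}p^{k_H|\bd m|+(k_L+k_H)k_M+\binom{k_L+k_H}2}=\beta^{-k_H}p^{k_Lk_M+\binom{k_L}2-\binom{k_H}2},
\end{gather*}
and the product is the corresponding term of \eqref{main} for the new boundary. This completes type A.

\subsection{Types B and C}

Take type A with $|M|=2r$, and put $b=0$, $a=\infty$ or $a=0$. In each pair one colour is now fixed by
$K_1$, namely $f_c$ in the first two cases and $s_c$ in the third. Call the other one a source. Two
operations preserve $(*)$. First, we may delete a source which no other colour can turn into, since
the remaining colours span an invariant subspace. Second, we may identify adjacent fixed colours of
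the pairs by a non-decreasing surjection $\phi$. Indeed, $\phi$ intertwines the matrices $K_1$ and
$\check R$, so the substitution $z_i\to z_{\phi(i)}$ intertwines the fused matrices. Applied to
\eqref{main} for a monomial which uses one representative of each new colour, it gives \eqref{main} again.

Any non-increasing map from an ordered set of sources to an ordered set of fixed colours arises in
this way. One inserts extra sources to make the map surjective, takes one pair for each source,
identifies the partners of sources with the same image, and deletes the extra sources. For $a=\infty$
and $a=0$ this gives types C$_\pm$. Their last condition ensures that the source in the outermost
pair, which is the only source reached from $L\cup H$, is not deleted.

For $b=0$ we start with $L=H=\emptyset$. At $b=0$ formulas \eqref{K1} and \eqref{main} do not
distinguish between $L$ and $M$, so we may assign the sources to $L$. This is type B with
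$H=\emptyset$, and Section \ref{Srot} gives the rest of type B. Theorem \ref{T1} is proved.

\section{Completeness}\label{S6}

Now we prove Theorem \ref{T2}. By $(*)$ and Lemma \ref{L1}(ii), where the scalar is fixed by
stochasticity, it is enough to show that $K=K_1$ has the form \eqref{K1}. Only the equation with
$I=J=1$ will be used. As in \cite{RV}, we work with its components.

Let $K_{ki}$ be the coefficient of $e_k$ in $Ke_i$. Put $A=K(u)$, $B=K(v)$, $w=u/v$, $t=uv$, and let
$[\,\cdot\,]$ be the indicator of a condition. For $\rho(w)=(1-w)T+1-p$ we have
\[
\rho(w)\,e_i\otimes e_j=(1-w)p^{[i\ge j]}\,e_j\otimes e_i+(1-p)w^{[i<j]}\,e_i\otimes e_j .
\]
Apply the equation $\rho(w)A\rho(t)B=B\rho(t)A\rho(w)$ to $e_i\otimes e_j$ and take the coefficient of
$e_k\otimes e_l$ with $l\ne i,j$. After division by $(1-p)p^{[l\ge j]}$ we get
\begin{equation}\label{E}
(1-t)\Big\{\varepsilon(1-w)A_{lj}B_{ki}+w^{[k<l]}A_{kj}B_{li}-w^{[i<j]}A_{li}B_{kj}\Big\}
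+\delta_{jk}(1-w)\sum_mt^{[m<j]}A_{lm}B_{mi}=0,
\end{equation}
where $\varepsilon=[l<k]+[k<j]-[l<i]-[i<j]$. We call this equation $(i,j,k,l)$. For $i\ne j$, the
coefficient of $e_i\otimes e_j$ shows that
\begin{equation}\label{E2}
p(1-t)A_{ij}B_{ji}+(1-p)\sum_mt^{[m<j]}A_{im}B_{mi}\quad\text{is symmetric in }u,v.
\end{equation}
Reversal of the colours together with $u\to1/u$, $p\to1/p$ preserves $\check R$ and our assumptions.
We call this the mirror symmetry.

\subsection{Allowed transitions}

Draw an arrow $i\to k$ of weight $K_{ki}$ if $k\ne i$ and $K_{ki}\not\equiv0$. Its \emph{span} is the
real interval between $i$ and $k$. Let $\sim$ denote equality up to a non-zero constant. Separation of
variables in \eqref{E} gives three rules.
\begin{itemize}
\item[(a)] If $i\to l$, $i\to k$ and $l<k$, then $K_{ki}\sim u^{1-[l<i<k]}K_{li}$, by $(i,i,k,l)$.
\item[(b)] If $j\to k$, $i\to k$ and $j<i$, then $K_{ki}\sim u^{[j<k<i]}K_{kj}$, by $(i,j,k,k)$.
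\item[(c)] Let $i\to k$ and $j\to l$ involve four distinct colours, and let $K_{kj}K_{li}\equiv0$. Then
$(i,j,k,l)$ gives $\varepsilon=0$, so the two spans are nested or disjoint. Equation $(i,j,l,k)$ gives
$K_{ki}\sim u^{[l<k]-[i<j]}K_{lj}$.
\end{itemize}
In both (b) and (c), arrows with nested spans have proportional weights. Otherwise the right weight is
proportional to $u$ times the left one.

At most two arrows leave a colour. Indeed, for three targets $l<k<m$, two applications of (a) give
$K_{mi}\sim u^{2-[l<i<m]}K_{li}$, which contradicts (a).

If $i\to j\to l$ and $l\ne i$, then $i\to l$. Otherwise $(i,j,j,l)$, in which
$\varepsilon\in\{0,-1\}$, says that a sum of the products $A_{lm}B_{mi}$ with coefficients $1$ or $t$
vanishes. This contradicts non-negativity.

If $i\to j\to i$ with $i<j$, then no other arrow leaves $i$ or $j$. Otherwise both point to a third
colour $k$. Rules (a) and (b) then give $K_{ji}\sim uK_{ij}$ if $i<k<j$, and $K_{ij}\sim uK_{ji}$ if
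not. If no arrow leaves $k$, this contradicts \eqref{E2}, which gives $K_{ij}\sim K_{ji}$. If an arrow
leaves $k$, all six arrows between the three colours are present. Call these colours $1<2<3$. We have
just seen that $K_{31}\sim uK_{13}$, whereas (b), (a), (b) give $K_{31}\sim K_{32}\sim K_{12}\sim K_{13}$.

Call a set of colours \emph{closed} if no arrow leaves it. A \emph{base} is a closed set $\{s,f\}$,
$s<f$, which contains an arrow. By the above, every colour is of one of three kinds: a \emph{sink},
which no arrow leaves; the source of an arrow in a base; or a \emph{satellite}, which has two arrows
to a closed set $\{s,f\}$.

\subsection{Bases, satellites and sinks}

In each calculation below, the weights are multiples of one function $g$, and the diagonal entries
are eliminated by stochasticity. We divide \eqref{E} by $g(u)g(v)$ and express the result through
\[
\Delta(u)=\frac{1-u^2}{g(u)},\qquad \mathcal D=\frac{v\Delta(u)-u\Delta(v)}{v-u}.
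\]
Note that $\mathcal D$ is symmetric in $u,v$.

Consider a base with $s\to f$, and take $g=K_{fs}$. Equation $(s,s,s,f)$ reads
$\mathcal D=uv+K_{sf}(u)/K_{fs}(u)$, so the last ratio is constant. By this and the mirror symmetry,
every base has the form
\begin{equation}\label{base}
K_{fs}=c_+g,\qquad K_{sf}=c_-g,\qquad \mathcal D=c_+uv+c_-,\qquad \Delta(u)=c_-+c_0u-c_+u^2 .
\end{equation}
We take $g\ge0$ on the given interval. Then $c_\pm\ge0$, and the real triple $(c_+,c_0,c_-)$ is
defined up to a positive factor.

Let $o$ be a satellite of $\{s,f\}$, and put $c_\pm=0$ if this set contains no arrow. Suppose first
that $s<o<f$ (an \emph{inner} satellite). By (a) and (b) we can write $K_{fo}=\lambda g$ and
$K_{so}=\mu g$ with $\lambda,\mu>0$. Equations $(o,s,s,f)$ and $(o,f,f,s)$ give
\[
\mathcal D-c_+uv-c_-=(\lambda+\mu)(1-c_+/\lambda)=(\lambda+\mu)(1-c_-/\mu)\,uv .
\]
Hence $\lambda=c_+$ and $\mu=c_-$. If $o<s$ (a \emph{low} satellite), we have instead
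$K_{fo}=\lambda g$ and $K_{so}=\mu g/u$. Equation $(o,s,s,f)$ gives
$\mathcal D=\lambda uv+c_-+\mu(1-c_+/\lambda)u$, so $\lambda=c_+$ by symmetry. Then $(o,f,f,s)$ gives
$\Delta(u)-\Delta(v)=(v-u)\big(c_+(u+v)+\mu-c_+c_-/\mu\big)$. A \emph{high} satellite, $o>f$, is the
mirror image. In all cases $\{s,f\}$ is a base, and
\begin{equation}\label{sat}
\begin{aligned}
o<s:&\quad K_{fo}=c_+g,& K_{so}&=\mu g/u,& \mu^2+c_0\mu&=c_+c_-,& c_+,\mu&>0,\\
o>f:&\quad K_{so}=c_-g,& K_{fo}&=\mu'ug,& \mu'^2-c_0\mu'&=c_+c_-,& c_-,\mu'&>0 .
\end{aligned}
\end{equation}
Each quadratic equation has at most one positive root. The relative positions are restricted as follows.
\begin{enumerate}
\item Two bases are disjoint or share only a sink, so (b) or (c) applies to their arrows. Either they
are nested and have the same triple, or they lie side by side and
$\Delta_{\rm left}\sim u\Delta_{\rm right}$. In the second case the left base has $c_-=0$ and the
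right one has $c_+=0$.
\item If a base has $c_+>0$, there is no sink $j<s$. Indeed, $(s,j,j,f)$ would give
$\mathcal D=c_++c_-$, against \eqref{base}. Likewise, if $c_->0$, there is no sink $j>f$.
\item A base with an inner satellite $o$ has no sink $j$ in its span. For $j<o$, equation $(o,j,j,f)$
would give $\mathcal D=c_++2c_--c_-uv$, against \eqref{base}. The case $j>o$ is the mirror image.
\item A base with a low satellite $o$ is not nested inside another base $\{s',f'\}$. Otherwise the
spans of $o\to s$ and $s'\to f'$ overlap, and (c) gives $g/u\sim g$. The same holds for high satellites.
\item A base with an inner satellite $o$ has no other base $\{s',f'\}$ inside it. Otherwise the weights
of $o\to s$, $o\to f$ and $s'\to f'$ are proportional, and by (c) both $[s,o]$ and $[o,f]$ contain $[s',f']$.
\end{enumerate}

\subsection{The list}

If there is no base, then $K=1$, which is of type B.

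Suppose that some base has $c_+c_->0$. By 1, all bases have the same triple, and they are nested and
disjoint. By 2, 3 and 5, the sinks and the inner satellites lie inside the innermost base, and only
one of these two kinds occurs. By 4, low and high satellites belong to the outermost base. This
accounts for all colours, so they are arranged as in type A. Rescale the triple so that the positive
root $\mu'$ in \eqref{sat} is $1$. Then $(c_+,c_0,c_-)=(a,1+ab,-b)$ with $a>0>b$. Hence
$\Delta=(1-au)(u-b)$ and $\mu=-ab$, and we obtain \eqref{K1}.

In the remaining case, each base has a single arrow, which points up ($c_-=0$) or down ($c_+=0$) to a
sink, and there are no inner satellites. By 1, the bases of each direction are nested and have a
common triple, and the upward bases lie to the left of the downward ones. By 2, the upward sources and
low satellites lie below all sinks, while the downward sources and high satellites lie above all
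sinks. So the sinks form an interval, and the maps from sources to sinks are monotone as required in
Section \ref{S4}.

If both directions occur, then by 1 the downward weights are $(1-u^2)/(1-au)$ for some $a$, and the
upward weights are $a/u$ times this. Non-negativity gives $a>0$, so the triples are $(a,1,0)$ and
$(0,-a,1)$. For these, \eqref{sat} allows no satellites, and $K$ is of type B. The same conclusion
holds if there are only upward bases with $c_0>0$, or only downward bases with $c_0\le0$.

If there are only upward bases with $c_0\le0$, we write the triple as $(1,b,0)$. Any satellites are
low, belong to the outermost base and have $\mu=-b$. This is type C$_+$, with $M$ the span of the
outermost base. If there are only downward bases with $c_0>0$, we write the triple as $(0,1,-b)$.
Then $\mu'=1$, and we get type C$_-$. Theorem \ref{T2} is proved.

\section{Stochastic left boundaries}\label{S7}

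Let $U$ reverse the colours, $z_i\mapsto z_{n+1-i}$. Conjugation by $U\otimes U$ turns $S_{I,J}$ into
$PS_{J,I}P$. As a consequence, the substitution
\begin{equation}\label{left}
\bar K_J(u)=U\,K_J(1/u)\,U
\end{equation}
turns \eqref{RE} into the reflection equation for the left boundary \cite[Sections 5 and 6]{KM}. It is
invertible and preserves stochasticity and non-negativity. Hence Theorems \ref{T1} and \ref{T2} also
describe the left boundaries. The solution of the dual reflection equation, which enters Sklyanin's
transfer-matrix, is $\widetilde K_J(u)=\mathcal M^{-1}K_J(q^{-n}/u)$, where
$\mathcal Mz^{\bd l}=p^{\sum_i(n-i)l_i}z^{\bd l}$ \cite[Section 6]{KM}. The boundary data at the two
ends can be chosen independently.

\section{Conclusion}

We have found all families of stochastic $K$-matrices for symmetric tensor representations of
$U_q(\widehat{sl_n})$ which are non-negative in the vector representation. They are given by the
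single formula \eqref{main} and satisfy the reflection equation for any two spins.

Our proof uses the Hecke algebra, and we have not looked for a derivation from the star-star relation
as proposed in \cite{KM}. We have not classified the stochastic solutions which fail the
non-negativity assumption. It would also be interesting to continue \eqref{main} to complex $J$, where
the sums need not terminate. This could give reservoirs for the multi-species $q$-Hahn process.

\appendix
\section{The constant reflection equation}\label{AppA}

We show that $X_1TX_1$ commutes with $T$ for the matrix \eqref{X}. First let $L=\emptyset$ and put
$Y=X_1-b$. By the Hecke relation, $YT+TY-(p-1)Y$ commutes with $T$. So it suffices to treat
$Z=YTY+b(p-1)Y$. With $y_i'=pae_{f(i)}-be_{s(i)}$ we have
\[
Z(e_i\otimes e_j)=\begin{cases}
p\,y_j\otimes y_i+b(p-1)\,y_i\otimes e_j,& j<s(i),\\
y_j\otimes y_i',& s(i)\le j\le f(i),\\
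y_j\otimes y_i+a(p-1)\,y_i\otimes e_j,& j>f(i).
\end{cases}
\]
Again by the Hecke relation, it is enough to check $TZ=ZT$ on one of the vectors $e_i\otimes e_j$ and
$e_j\otimes e_i$. If $i$ and $j$ are in the same class, then $Z$ maps both vectors to
$y_i\otimes y'_i\in W_2$, and both sides give $p\,y_i\otimes y'_i$. If both colours are fixed by $s$
and $f$, then $X$ is a scalar on their span. Otherwise we may assume that $i\in\{s_c,f_c\}$ and that
the class of $j$ lies strictly between $s_c$ and $f_c$. Then $Z(e_i\otimes e_j)=y_j\otimes y_i'$, and
\eqref{T} gives
\[
T(y_j\otimes y'_i)=p\,y_i\otimes y_j+pa(p-1)\,y_j\otimes e_{f_c}
=pZ(e_j\otimes e_{f_c})=Z(e_j\otimes e_{s_c})+(p-1)\,y_j\otimes y'_i .
\]
The last two expressions are $ZT(e_i\otimes e_j)$ for $i=f_c$ and $i=s_c$.

For general $L$, let $\phi(i)=\max(i,s_1)$, so that $X=X\phi$ and $\phi X=X$. If $i\in M$, then the
second factor of $T(e_i\otimes e_j)$ has its colour in $M$. Hence
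$X_1TX_1=X_1(\phi\otimes\phi)TX_1=X_1TX_1(\phi\otimes\phi)$. Since $\phi\otimes\phi$ commutes with
$T$, the claim reduces to the case $L=\emptyset$.

\section{Summation formulas}\label{AppB}

We use the $q$-binomial theorem and the $q$-Pfaff--Saalsch\"utz sum \cite{GR} in the forms
\begin{gather}
\prod_{t=0}^{k-1}(p^tA+B)=\sum_{j=0}^k\qb{k}{j}p^{\binom j2}A^jB^{k-j},\label{qbin}\\
\sum_{d=0}^k\frac{(p^{-k})_d(A)_d(B)_d}{(p)_d(C)_d(p^{1-k}AB/C)_d}\,p^d=
\frac{(C/A)_k(C/B)_k}{(C)_k(C/(AB))_k}.\label{Saal}
\end{gather}
The $q$-Vandermonde sum is the limit $B\to0$ of \eqref{Saal}.

\end{document}
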